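\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\om}{\underline{\omega}}
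\newcommand{\id}{\mathrm{id}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\polD}{\mathrm{pol}_{D,\mathrm{dR}}}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\dfr}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TSym}{TSym}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\Jac}{Jac}

\title[The abelian polylogarithm over an arbitrary base]{The algebraic de Rham realization of the abelian polylogarithm over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct explicit algebraic cocycles for the de Rham polylogarithm of a polarized abelian scheme of any dimension. The base may be singular and of mixed or positive characteristic. Only the order of the removed torsion points has to be inverted, and this cannot be avoided. The cocycles are obtained from a quotient of theta functions by partial fractions and a heat operator on the Poincar\'e bundle. This extends a theorem of Sprang on elliptic curves in characteristic zero, and it shows that the de Rham Eisenstein classes of abelian schemes are integral.
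\end{abstract}

\maketitle

\section{Introduction}
Many of the known results on special values of $L$-functions rest on polylogarithms and on their specializations along torsion sections, the Eisenstein classes. The polylogarithm of an elliptic curve is due to Beilinson and Levin \cite{BL}. It was extended to abelian schemes by Wildeshaus \cite{Wi}, and Kings \cite{Ki} proved its motivic origin in that generality. These classes are defined by a residue condition, so a separate argument is needed to find representatives one can compute with.

Algebraic representatives of the de Rham realization were found by Bannai, Kobayashi and Tsuji \cite{BKT} for a single elliptic curve. Scheider \cite{Sch} identified the logarithm sheaves with the infinitesimal restrictions $\Ln^\dagger$ of the Poincar\'e bundle with connection, and gave analytic representatives for families of elliptic curves. Sprang then obtained algebraic forms $L_n^D$ from the \emph{Kronecker section} of the Poincar\'e bundle, the algebraic counterpart of
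\begin{equation}\label{eq_kronecker}
\frac{\theta'(0)\,\theta(z+w)}{\theta(z)\,\theta(w)}\,dz .
\end{equation}

\begin{thm*}[Sprang, {\cite[Theorem 5.8]{Sp}}]
Let $S$ be smooth over a field of characteristic zero and let $E/S$ be an elliptic curve. Then $(L_n^D)_n$ represents $\polD\in\varprojlim_n H^1_{\dR}(E\setminus E[D],\Ln^\dagger)$.
\end{thm*}

The introduction of \cite{Sp} raises the problem of extending this to abelian schemes of dimension $g>1$. Over the complex numbers the polylogarithm is represented by Levin's currents \cite{Le}, as Blotti\`ere proved \cite{Bl}. Kings and Sprang \cite{KS} constructed a coherent class, relative to the base, over any noetherian scheme. Its explicit representatives in \cite{KS} and in the recent work of Du \cite{Du} are again currents.

Here we give algebraic representatives of the absolute de Rham class in every dimension, and we remove the smoothness and characteristic assumptions on the base. Let $S$ be a separated noetherian scheme over an arbitrary scheme $T$, for instance $T=\Spec\ZZ$.

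\begin{thm*}[Theorem \ref{thm_main}]
Let $A/S$ be an abelian scheme of relative dimension $g\geq1$ and let $D>1$ be invertible on $S$. The sheaves $\Ln^\dagger$ carry canonical integrable $T$-connections, and there is a unique class
\[
\polD\in\varprojlim_n H^{2g-1}_{\dR}\big((A\setminus A[D])/T,\Ln^\dagger\big)
\]
with residue $D^{2g}1_e-1_{A[D]}$. If $A$ is polarized, this class is represented by the explicit algebraic \v{C}ech--de Rham cocycles $L_n^D$ of Definition \ref{def_LnD}.
\end{thm*}

The cocycles $L_n^D$ come from a \emph{Kronecker cocycle} $\kappa$, which takes the place of \eqref{eq_kronecker}. Let us describe it locally on $S$. On the dual abelian scheme $B$ choose theta functions $x_1,\dots,x_g$ which vanish at the origin and have a finite common zero scheme $Z$. Away from $Z$ we have
\begin{equation}\label{eq_intro}
\kappa=\sum_{k=0}^{g-1}(-h_0\dfr)^k\left(\frac{\varphi}{x_1\cdots x_g}\right).
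\end{equation}
The operator $\dfr$ is the sum of a \v{C}ech differential on $A\setminus e$ and a heat operator. The operator $h_0$ selects certain terms of a finite Laurent expansion in $x_1,\dots,x_g$. The numerator $\varphi$ solves an interpolation problem on $Z$. If $Z$ consists of distinct points $w_1=e,w_2,\dots,w_\mu$, then
\begin{equation}\label{eq_det}
\varphi(w)=\Jac_x(e)\cdot
\frac{\det\big(\theta_i(w),\theta_i(w_2),\dots,\theta_i(w_\mu)\big)_{1\le i\le\mu}}
{\det\big(\theta_i(w_1),\theta_i(w_2),\dots,\theta_i(w_\mu)\big)_{1\le i\le\mu}},
\end{equation}
where the $\theta_i$ are theta functions on $B$ twisted by the variable point of $A\setminus e$. For $g=1$ and $x_1=\theta$ this is \eqref{eq_kronecker}. The cocycle $\kappa$ has values in the Poincar\'e bundle itself rather than in its completion, and no integer has to be inverted to define it.

\begin{thm*}[Theorem \ref{thm_kronecker}]
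Let $A/S$ be polarized. The cocycle $\kappa$ lifts canonically to a cocycle on $(A\setminus e)\times_S(B\setminus e)$ in the absolute de Rham complex of the Poincar\'e bundle. The lift represents the unique class whose residue is the fundamental class of the zero section of $A$.
\end{thm*}

Sprang proves that his forms are closed by an analytic computation on the modular curve. We deduce closedness from the integrability of the connection, which works over any base. The second ingredient is a symmetry: the class is determined equally well by its residue along the zero section of $B$. This lets us compute on $B$, where the twisted theta functions form a free module over the polynomial ring in $x_1,\dots,x_g$.

Several ideas are taken from earlier work. The lifting of relative forms and the summation over torsion points of the dual generalize constructions of Sprang \cite{SpEK,Sp}. The crystalline nature of the universal vectorial extension goes back to Grothendieck and Mazur--Messing \cite{MM}; see \cite{AB} for $1$-motives. Fonseca and Matthes \cite{FM1,FM2} used it in characteristic zero to lift relative forms, among them the elliptic Kronecker forms. Algebraic heat operators for theta functions are due to Welters \cite{We}. The operator $h_0$ is the homotopy in Serre's computation of the cohomology of projective space, and \eqref{eq_intro} has the shape of the usual perturbation series for a double complex.

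Let us comment on the hypotheses. The invertibility of $D$ cannot be dropped, already for $g=1$ (Proposition \ref{prop_sharp}). For $g\geq2$ a single form cannot represent the class, since global forms extend across $A[D]$; our cocycles depend on auxiliary choices. A polarization always exists if $g=1$ or if $S$ is normal \cite[XI.1.4]{Ra}. Without one we construct the class, but we obtain no formula in theta functions.

\section{The de Rham logarithm sheaves}
In this section we equip the Poincar\'e bundle with an absolute connection and define the logarithm sheaves over our general base.

\subsection{The Poincar\'e bundle}
Throughout, $S$ is a separated noetherian scheme with a morphism to $T$, and $\pi\colon A\to S$ is an abelian scheme of relative dimension $g\geq 1$ with dual $B$. Products are taken over $S$, zero sections are called $e$, and pullbacks are omitted in tensor products. We put
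\[
U=A\setminus e,\qquad U^\vee=B\setminus e,\qquad \om_A=e^*\Omega^1_{A/S},\qquad \Hcal=H^1_{\dR}(A/S)^\vee .
\]
The symbols $\Omega^m_S$ and $\Omega^m_A$ denote forms relative to $T$. As $\pi$ is smooth, the ideals $\Fil^j\subseteq\Omega_A^\bullet$ generated by $\Omega^j_S$ satisfy $\gr^j\Omega^m_A=\Omega^j_S\otimes\Omega^{m-j}_{A/S}$. Let $\Po$ be the birigidified Poincar\'e bundle on $A\times B$, and let $p,q$ be the projections to $A,B$. We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item $Rp_*\Po$ and $Rq_*\Po$ are concentrated in degree $g$, where they are direct images of line bundles on $S$ under the zero sections \cite[(1.2.5)]{La}.
\item The Hodge and de Rham cohomology sheaves of $A/S$ are locally free and commute with base change, and $H^i_{\dR}(A/S)=\Lambda^i\Hcal^\vee$ \cite[\S2.5]{BBM}.
\item Rigidified line bundles in $\mathrm{Pic}^0$ with an integrable relative connection are classified by a smooth group scheme $A^\dagger$. It is an extension of $B$ by the vector group $\om_A$, with Lie algebra $H^1_{\dR}(A/S)$ \cite[Ch.~I]{MM}, \cite[\S2]{La}.
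\end{enumerate}
Let $(\Po^\dagger,\nabla_\rel)$ be the universal object on $A\times A^\dagger$. We also view it as a sheaf on $A\times B$, by direct image, so that $\Po\subseteq\Po^\dagger$. Let $B'\subseteq B$ be an affine open lying over an affine open of $S$ on which $\om_A$ has a basis $\omega_1,\dots,\omega_g$. A section of $A^\dagger$ over $B'$ gives a relative connection $\nabla_0$ on $\Po$ and coordinates $v_1,\dots,v_g$ such that, on $A\times B'$,
\begin{equation}\label{eq_coordinates}
\Po^\dagger=\Po[v_1,\dots,v_g],\qquad \nabla_\rel=\nabla_0+\sum_k v_k\omega_k .
\end{equation}

\subsection{The absolute connection}
A \emph{connection} on an $S$-scheme $Y$ is a derivation $\partial\colon\Ocal_Y\to\Omega^1_S\otimes\Ocal_Y$ extending the differential of $S$. It extends to an antiderivation $\partial$ of $\Omega_S^\bullet\otimes\Ocal_Y$. Together with the differential of $A$ it defines an antiderivation $d_\partial$ of $\Omega^\bullet_A\otimes\Ocal_{A\times Y}$.

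\begin{defin}
Let $(\Lcal,\nabla_\rel)\in A^\dagger(Y)$. An \emph{admissible extension} along $\partial$ is an additive lift $\nabla\colon\Lcal\to\Omega^1_A\otimes\Lcal$ of $\nabla_\rel$ with the following properties: it satisfies the Leibniz rule for $d_\partial$, its curvature $\nabla^2$ has values in $\Fil^2\otimes\Lcal$, and $e^*\nabla=\partial$ on $e^*\Lcal=\Ocal_Y$.
\end{defin}

\begin{prop}\label{prop_connection}\leavevmode
\begin{enumerate}
\item There is a unique connection $\partial$ on $A^\dagger$ along which $\Po^\dagger$ has an admissible extension $\nabla$. This extension is unique, and $\partial^2=0$, $\nabla^2=0$.
\item Let $Y$ be an $S$-scheme with a connection $\partial_Y$, and let $u\in A^\dagger(Y)$. If $u^*\Po^\dagger$ has an admissible extension along $\partial_Y$, then $u$ is horizontal and the extension is $u^*\nabla$.
\item In the coordinates \eqref{eq_coordinates}, the sections $\partial f$, $\partial v_k$ and $\nabla s$, for $f\in\Ocal_{B'}$ and $s\in\Po$, have degree at most one in $v$.
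\end{enumerate}
\end{prop}

\begin{proof}
Consider any $(Y,\partial)$ and $(\Lcal,\nabla_\rel)$. Two admissible extensions differ by a global section of $\Omega^1_S\otimes\Ocal_{A\times Y}$. By (F2) this section comes from $Y$, so the condition along $e$ forces it to vanish. In view of this uniqueness all assertions are local, and we take $S$ and $Y$ affine.

Choose generators $s_i$ of $\Lcal$ on a finite affine cover, and write $s_j=g_{ij}s_i$ and $\nabla_\rel s_i=a_is_i$. An $\Ocal_S$-linear derivation $\xi$ of $\Ocal_Y$ with values in a quasi-coherent module $\mathcal{N}$ defines a \v{C}ech--de Rham class
\[
\KS(\xi)=\big[(\xi(g_{ij})/g_{ij},\ \xi(a_i))\big]\in H^1_{\dR}(A/S)\otimes\mathcal{N}.
\]
If $Y$ is open in $A^\dagger$ and $\Lcal=\Po^\dagger$, then $\KS$ is bijective. Indeed, for $\mathcal{N}=\Ocal_Y$ it is the trivialization of the tangent bundle given by (F3), and the general case follows by tensoring.

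Lift $a_i$ to $\tilde a_i\in\Omega^1_A\otimes\Ocal_{A\times Y}$ and put
\[
f_{ij}=d_\partial g_{ij}/g_{ij}-\tilde a_j+\tilde a_i,\qquad f_i=d_\partial\tilde a_i \bmod \Fil^2 .
\]
This is a $1$-cocycle of $\Omega^1_S\otimes\Omega^\bullet_{A\times Y/Y}$. Replacing $\tilde a_i$ by $\tilde a_i+r_i$ subtracts the coboundary $(r_j-r_i,d_\rel r_i)$. So its class $\ob(\partial)$ vanishes if and only if $\nabla_\rel$ has a lift satisfying the first two conditions of the definition. The third can then be arranged by adding a section of $\Omega^1_S\otimes\Ocal_Y$. The formulas also give
\begin{equation}\label{eq_ob}
\ob(\partial+\xi)=\ob(\partial)+\KS(\xi).
\end{equation}

(a) An affine open $Y\subseteq A^\dagger$ is smooth over $S$, so it has a connection. By \eqref{eq_ob} exactly one connection has $\ob(\partial)=0$. Write $\nabla s_i=\tilde a_is_i$ for the admissible extension. Then $\nabla^2s_i=\rho_is_i$ with $\rho_i=d_\partial\tilde a_i\in\Omega^2_S\otimes\Ocal_{A\times Y}$. The map $\xi=\partial^2$ is an $\Ocal_S$-linear derivation with values in $\Omega^2_S\otimes\Ocal_Y$. Apply $d_\partial$ to $\tilde a_j-\tilde a_i=d_\partial g_{ij}/g_{ij}$, and reduce $d_\partial\rho_i=d_\partial^2\tilde a_i$ modulo $\Fil^3$. This gives
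\[
\rho_j-\rho_i=\xi(g_{ij})/g_{ij},\qquad d_\rel\rho_i=\xi(a_i).
\]
Hence $\KS(\xi)=0$ and $\xi=0$. The $\rho_i$ therefore glue to a section coming from $Y$, which vanishes because $e^*\nabla^2=\partial^2=0$.

(b) Compute $\ob(\partial_Y)$ with data pulled back from $A^\dagger$. The result is $\KS(\xi)$ for the derivation $\xi=\partial_Yu^*-u^*\partial$ of $\Ocal_{A^\dagger}$. So $\xi=0$. Then $u^*\nabla$ is admissible, and we conclude by uniqueness.

(c) Take the $s_i$ in $\Po$, so that $g_{ij}$ does not involve $v$ and $a_i=a_i^0+\sum v_k\omega_k$. Write $e^*s_i=u_i\cdot 1$. Extend a connection $\partial_0$ on $B'$ by $\partial_0v_k=0$. Choose lifts $\tilde a_i$ of degree at most one, and form $(f_{ij},f_i)$ with $\partial_0$. Write $\partial=\partial_0+\xi$ and $\nabla s_i=(\tilde a_i+r_i)s_i$. Then $\xi|_{\Ocal_{B'}}$, the $\xi(v_k)$ and the $r_i$ form the unique solution of
\begin{gather*}
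r_j-r_i-\xi(g_{ij})/g_{ij}=f_{ij},\qquad
d_\rel r_i-\xi(a_i^0)-\sum_k\xi(v_k)\otimes\omega_k=f_i,\\
e^*r_i-\xi(u_i)/u_i=\partial_0u_i/u_i-e^*\tilde a_i .
\end{gather*}
The left sides act on the coefficient of each monomial in $v$ separately, and the right sides have degree at most one. By uniqueness the solution has degree at most one.
\end{proof}

By uniqueness, $\partial$ and $\nabla$ commute with base change in $S$ and $T$. Part (b) shows that the zero section of $A^\dagger$ is horizontal. Applied to $([N]\times\id)^*\nabla$, it shows that $[N]\colon A^\dagger\to A^\dagger$ and the canonical isomorphism
\[
\gamma_N\colon([N]\times\id)^*\Po^\dagger\xrightarrow{\ \sim\ }(\id\times[N])^*\Po^\dagger
\]
are horizontal. Applied to tensor products, it shows the same for the addition of $A^\dagger$ and the corresponding isomorphism of Poincar\'e bundles.

\subsection{Definition of the logarithm sheaves}
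Let $\Jcal$ be the ideal of the zero section of $A^\dagger$, and let $A_n^\dagger$ be defined by $\Jcal^{n+1}$. Define $B_n\subseteq B$ likewise. The powers of $\Jcal$ are stable under $\partial$.

\begin{defin}
The \emph{$n$-th logarithm sheaf} $\Ln^\dagger$ is the direct image on $A$ of $\Po^\dagger|_{A\times A_n^\dagger}$, with the integrable $T$-connection induced by $\nabla$. We write $\Ln\subseteq\Ln^\dagger$ for the direct image of $\Po|_{A\times B_n}$.
\end{defin}

This is Scheider's model \cite[Theorem 2.3.1]{Sch}. Let us check that our connection is the usual one. The sheaf $\Lcal_1^\dagger$ is an extension of $\Ocal_A$ by the pullback of $\Jcal/\Jcal^2=\Hcal$, and it splits horizontally along $e$. Its relative class is $\id\in\Hcal\otimes\Hcal^\vee$ by (F3). The relative class of an absolute extension is horizontal, so $\Hcal$ carries the dual of the Gauss--Manin connection. These properties define the first logarithm sheaf, cf.~\cite[Definition 2.1]{Sp}. The addition $(A_1^\dagger)^n\to A_n^\dagger$ induces a horizontal map
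\begin{equation}\label{eq_mom}
\Ln^\dagger\longrightarrow\TSym^n\Lcal_1^\dagger .
\end{equation}
On graded pieces it is the canonical map $\Sym^k\Hcal\to\TSym^k\Hcal$. In characteristic zero it is thus an isomorphism onto the classical logarithm sheaf.

If $N$ is invertible on $S$, then $[N]$ is an automorphism of $A_n^\dagger$. So $\gamma_N$ gives a horizontal isomorphism $[N]^*\Ln^\dagger\cong\Ln^\dagger$, which restricts to
\begin{equation}\label{eq_splitting}
\Ocal_{A[N]}\otimes\Ocal_{A_n^\dagger}\xrightarrow{\ \sim\ }\Ln^\dagger|_{A[N]} .
\end{equation}
We write $\one$ for the image of $1$.

\subsection{The cohomology of the logarithm sheaves}
For a module $\Fcal$ with integrable connection put $\DR(\Fcal)=\Omega_A^\bullet\otimes\Fcal$. The familiar vanishing theorem holds over any base; see \cite{KS} for its coherent analogue.

\begin{prop}\label{prop_vanishing}
For $m<2g$ the system $\big(H^m_{\dR}(A/T,\Ln^\dagger)\big)_n$ is pro-zero.
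\end{prop}

\begin{proof}
Let $R_n^{i,j}=R^i\pi_*(\Omega^j_S\otimes\Omega^\bullet_{A/S}\otimes\Ln^\dagger)$. By (F2), the $\Jcal$-adic filtration gives a spectral sequence converging to $R_n^{i,j}$ with first terms
\[
\Omega^j_S\otimes\Sym^k\Hcal\otimes\Lambda^i\Hcal^\vee,\qquad 0\le k\le n .
\]
Its first differential is linear over $\Sym\Hcal$ and $\Lambda\Hcal^\vee$, and sends $1$ to the class of $\Lcal_1^\dagger$. Up to sign it is therefore the Koszul differential. The Koszul complex is locally split exact except at $(k,i)=(0,2g)$. So for $i<2g$ only terms with $k=n$ survive, and $R_n^{i,j}\to R_{n-1}^{i,j}$ is zero.

Now use $\Fil$ and the Leray spectral sequence. They filter $H^m_{\dR}(A/T,\Ln^\dagger)$, compatibly in $n$, by subquotients of the groups $H^a(S,R_n^{i,j})$ with $a+i+j=m$. The number of these groups does not depend on $n$, and the claim follows.
\end{proof}

\section{The definition of the polylogarithm in de Rham cohomology}\label{sec_residues}
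Purity fails for integral de Rham cohomology, so we take residues in cohomology with supports.

Let $W$ be smooth over $S$. Let $Y\subseteq W$ be locally defined by functions $t_1,\dots,t_g$ which form a regular sequence on each fibre. Let $\Fcal$ be a quasi-coherent sheaf which is locally a pullback from $S$. Then $t_1,\dots,t_g$ is $\Fcal$-regular, so the local cohomology sheaves of $\Fcal$ along $Y$ vanish outside degree $g$. We denote the one in degree $g$ by $\Rcal_Y(\Fcal)$.

By \emph{residue} we mean the boundary map of the localization sequence. A section $s$ of $\Fcal[1/t_1\cdots t_g]$ is a \v{C}ech $(g-1)$-cocycle for the cover $\{t_i\neq0\}$, and we write $[s]\in\Rcal_Y(\Fcal)$ for its residue. Locally this identifies $\Rcal_Y(\Fcal)$ with the quotient of $\Fcal[1/t_1\cdots t_g]$ by the sum of the $\Fcal[1/\prod_{l\neq i}t_l]$. For a complex $\Fcal^\bullet$ of such sheaves in degrees $\geq0$, with additive differentials, we get
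\begin{equation}\label{eq_support}
H^g_Y(W,\Fcal^\bullet)=\ker\big(\Gamma(W,\Rcal_Y(\Fcal^0))\to\Gamma(W,\Rcal_Y(\Fcal^1))\big).
\end{equation}
In total complexes we put \v{C}ech degrees first. A map of complexes which shifts degrees then acts on cochains and residues without signs.

Let $Y\subseteq A$ be closed and \'etale over $S$, with local equations $t_1,\dots,t_g$. For a horizontal section $s$ of $\Ln^\dagger|_Y$ with local lift $\tilde s$ put
\begin{equation}\label{eq_cl}
\cl(s)=\left[\frac{dt_1\wedge\dots\wedge dt_g}{t_1\cdots t_g}\otimes\tilde s\right]\in\Rcal_Y(\Omega^g_A\otimes\Ln^\dagger).
\end{equation}
This is independent of the choices, by the transformation law for residue symbols. It is killed by $\nabla$, because $\nabla\tilde s$ lies in the submodule generated by the $t_i$ and the $dt_i$. So it defines a class in $H^{2g}_Y(A,\DR(\Ln^\dagger))$.

\begin{defin}\label{def_pol}
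Let $D>1$ be invertible on $S$ and put $U_D=A\setminus A[D]$. The \emph{polylogarithm} is the element $\polD\in\varprojlim_nH^{2g-1}_{\dR}(U_D/T,\Ln^\dagger)$ with residue
\[
\cl\big((D^{2g}1_e-1_{A[D]})\cdot\one\big).
\]
Here $1_e$ and $1_{A[D]}$ are characteristic functions on $A[D]$.
\end{defin}

There is at most one such element, since the kernels of the residue maps form a pro-zero system by Proposition \ref{prop_vanishing}. Existence is part of Theorem \ref{thm_main}. If $T$ is the spectrum of a field of characteristic zero and $S/T$ is smooth, then $\cl$ is the purity isomorphism. In that case this is the usual definition, with the sign of the residue fixed by \eqref{eq_cl}.

\section{The Kronecker class of the Poincar\'e bundle}
We now construct a class on $U\times U^\vee$ from which all the $\polD$ will be obtained. No polarization is needed in this section.

\subsection{Lifting relative forms}
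On $A\times B$ put
\[
\Mcal=\Omega^g_{A/S}\otimes\Po,\qquad \Mcal^j=\Omega^j_S\otimes\Mcal .
\]
Since $\Omega_A^{g+j}=\Fil^j\Omega_A^{g+j}$, there is a projection $\Omega^{g+j}_A\otimes\Po\to\Mcal^j$.

\begin{prop}\label{prop_lift}
Every local section $s$ of $\Mcal^j$ has a unique lift $\lambda(s)\in\Omega^{g+j}_A\otimes\Po$ such that $\nabla\lambda(s)$ has coefficients in $\Po$. If $\Delta s\in\Mcal^{j+1}$ denotes the projection of $\nabla\lambda(s)$, then $\nabla\lambda=\lambda\Delta$ and $\Delta^2=0$.
\end{prop}

\begin{proof}
We work in the coordinates \eqref{eq_coordinates}. By Proposition \ref{prop_connection}(c) there are operators $\nabla'$ and $\varepsilon_k$ on $\Omega^\bullet_A\otimes\Po$ with
\[
\nabla\alpha=\nabla'\alpha+\sum_kv_k\,\varepsilon_k(\alpha).
\]
As $\partial v_k$ has degree at most one, the quadratic part of $\nabla^2\alpha=0$ reads $\sum_{k,l}v_kv_l\,\varepsilon_l\varepsilon_k(\alpha)=0$. Thus $\varepsilon_k^2=0$ and $\varepsilon_k\varepsilon_l=-\varepsilon_l\varepsilon_k$.

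Each $\varepsilon_k$ preserves $\Fil$ and acts on the graded pieces as exterior multiplication by $\omega_k$. Let $\varepsilon_I$ denote the ordered product over $I\subseteq\{1,\dots,g\}$. Then
\begin{equation}\label{eq_decomposition}
\bigoplus_I\Omega_S^\bullet\otimes\Po\longrightarrow\Omega^\bullet_A\otimes\Po,\qquad(\beta_I)\mapsto\sum_I\varepsilon_I(\beta_I)
\end{equation}
is an isomorphism of sheaves, because it is one on graded pieces. So the common kernel of the $\varepsilon_k$ is the summand $I=\{1,\dots,g\}$. This summand projects isomorphically onto $\bigoplus_j\Mcal^j$, which proves the first claim. The form $\nabla\lambda(s)$ is closed and has coefficients in $\Po$, so it equals $\lambda(\Delta s)$. Finally $\lambda\Delta^2=\nabla^2\lambda=0$.
\end{proof}

Explicitly, for $\eta\in\Omega^j_S$ and $s\in\Po$,
\[
\lambda(\eta\otimes\omega_1\wedge\dots\wedge\omega_g\otimes s)=\eta\wedge\varepsilon_1\cdots\varepsilon_g(s).
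\]
We call $\Delta$ the \emph{heat operator}; it plays the role of the mixed heat equation in \cite[\S5.4]{Sp}. We have obtained a map of complexes $\lambda\colon\Mcal^\bullet\to\DR(\Po^\dagger)$ of degree $g$.

\subsection{The two residues}
The rigidification is a horizontal section of $\Po^\dagger$ along $e\times B$. Formula \eqref{eq_cl} attaches to it a closed section $\cl(1)$ of $\Rcal_{e\times B}(\Omega^g_A\otimes\Po)$. Let $\delta$ be its image in $\Rcal_{e\times B}(\Mcal)$. The decomposition \eqref{eq_decomposition} passes to local cohomology, and $\cl(1)$ is killed by all $\varepsilon_k$. Hence
\begin{equation}\label{eq_delta}
\lambda(\delta)=\cl(1),\qquad\Delta\delta=0 .
\end{equation}

By (F1) and the projection formula, the sheaves $\Mcal^j$ have no cohomology on $A\times U^\vee$, nor on $V\times B$ for any open $V\subseteq U$. With \eqref{eq_support} we find that both residue maps
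\begin{align}
\Res&\colon H^{g-1}(U\times U^\vee,\Mcal^\bullet)\longrightarrow\Gamma(A\times U^\vee,\Rcal_{e\times B}(\Mcal))^{\Delta=0},\notag\\
\Res^\vee&\colon H^{g-1}(U\times U^\vee,\Mcal^\bullet)\longrightarrow\Gamma(U\times B,\Rcal_{A\times e}(\Mcal))^{\Delta=0}\label{eq_resdual}
\end{align}
are isomorphisms. The same holds for the single sheaf $\Mcal$, without the condition $\Delta=0$.

\begin{defin}
The \emph{Kronecker class} $\Kr\in H^{g-1}(U\times U^\vee,\Mcal^\bullet)$ is the class with $\Res(\Kr)=\delta$.
\end{defin}

We need its other residue. The subsheaf of $\Rcal_{A\times e}(\Mcal)$ killed by the ideal of $A\times e$ is the pullback of $\Lambda=\det\om_A\otimes(\det\om_B)^{-1}$. Forgetting supports gives maps
\[
\Gamma(S,\Ocal_S)\cdot\delta\xrightarrow{\ \iota\ }H^g(A\times B,\Mcal)\xleftarrow{\ \iota^\vee\ }\Gamma(S,\Lambda).
\]

\begin{lem}\label{lem_reciprocity}
Both maps are bijective, and $\delta^\vee=-(\iota^\vee)^{-1}\iota(\delta)$ generates $\Lambda$. We have $\Res^\vee(\Kr)=\delta^\vee$. In particular $\Delta\delta^\vee=0$ on $U\times B$.
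\end{lem}

\begin{proof}
By (F1), the derived direct image of $\Mcal$ on $S$ is a line bundle in degree $g$. It can be computed as $e^*R^gq_*\Mcal$ or as $e^*R^gp_*\Mcal$. So $\iota$ and $\iota^\vee$ come from maps of line bundles on $S$. On the fibre at $s\in S$ they send a generator to the class of the origin in $H^g(A_s,\Omega^g)$, respectively in $H^g(B_s,\Omega^g)$, up to a one-dimensional twist. These classes are nonzero by Serre duality. This proves the first assertion.

Let $Y=(e\times B)\cup(A\times e)$. The image of $\delta+\delta^\vee$ in $H^g_Y(A\times B,\Mcal)$ dies in $H^g(A\times B,\Mcal)$. It is therefore the residue of a class $c\in H^{g-1}(U\times U^\vee,\Mcal)$. Restriction to $A\times U^\vee$ and to $U\times B$ gives $\Res(c)=\delta$ and $\Res^\vee(c)=\delta^\vee$. By the first equation, $c$ is the image of $\Kr$ under $\Mcal^\bullet\to\Mcal$. The second equation now gives the claim.
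\end{proof}

Thus $\delta^\vee$ is a canonical isomorphism $\det\om_B\cong\det\om_A$. It corresponds to the normalization of \eqref{eq_kronecker} at $w=0$.

\section{The de Rham realization of the polylogarithm}
For the explicit formulas we fix a relatively ample line bundle $L$ on $B$. Such a bundle exists if $A$ is polarized.

\subsection{Laurent expansions of theta functions}
A \emph{frame} over an open $S'\subseteq S$ is a tuple of sections $x_i\in\Gamma(B\times S',L^{d_i})$, with $1\le i\le g$ and $d_i\geq1$, which vanish along $e$ and whose common zero scheme $Z$ is finite over $S'$. Since $L$ is ample, the $x_i$ form a regular sequence on every fibre.

Fix a frame and an affine open $V\subseteq U$ lying over $S'$. Put
\[
N_k=\Gamma(V\times B,\Mcal\otimes L^k),\qquad N=\bigoplus_kN_k .
\]
For a geometric point $z$ of $V$, the bundle $\Po_z$ is a nontrivial element of $\mathrm{Pic}^0$. Hence $\Po_z\otimes L^k$ has cohomology only in degree $0$ if $k>0$, none if $k=0$, and only in degree $g$ if $k<0$ \cite[\S8, \S16]{Mu}. So $N_k=0$ for $k\le0$. For $k>0$ the module $N_k$ is finite projective over $\Ocal(V)$ and commutes with base change.

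\begin{lem}\label{lem_free}
The submodule $\sum_ix_iN_{k-d_i}$ has a complement $Q_k$ in $N_k$. For any choice of complements, $N=Q[x_1,\dots,x_g]$ with $Q=\bigoplus_k Q_k$.
\end{lem}

\begin{proof}
Fix $z$, and let $\Fcal_i$ be the restriction of $\Po_z$ to $\{x_1=\dots=x_i=0\}$. Write $H^r_*(\Fcal_i)=\bigoplus_{k\in\ZZ}H^r(\Fcal_i\otimes L^k)$. The sequences
\[
0\to\Fcal_i\otimes L^{-d_{i+1}}\xrightarrow{x_{i+1}}\Fcal_i\to\Fcal_{i+1}\to0
\]
show by induction that $H^r_*(\Fcal_i)=0$ for $0<r<g-i$. For $i\le g-1$ it follows that $H^0_*(\Fcal_i)=H^0_*(\Fcal_0)/(x_1,\dots,x_i)$, and $x_{i+1}$ is injective on this module. So $x_1,\dots,x_g$ is a regular sequence on each fibre of $N$.

In each degree, the Koszul complex of $N$ is thus a bounded complex of finite projective modules which is fibrewise exact except at its right end. Hence its cokernel is projective, and the complements exist. The map $Q[x_1,\dots,x_g]\to N$ is an isomorphism on each fibre by regularity, so it is an isomorphism.
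\end{proof}

We call $V$, together with the frame and the $Q_k$, a \emph{chart}. It restricts to any affine open of $V$. Only finitely many $Q_k$ will enter our formulas. Locally they can be taken to be spanned by part of a basis of $N_k$, and the expansions below are then given by Cramer's rule.

For $I\subseteq\{1,\dots,g\}$ let $B_I$ be the locus where $x_i\neq0$ for all $i\in I$. Let $n\geq0$. By Lemma \ref{lem_free} and the projection formula, each section of $\Mcal^j\otimes L^n$ on $V\times B_I$ has a unique finite expansion
\[
s=\sum_{\nu\in\ZZ^g}s_\nu x^\nu,\qquad s_\nu\in\Omega_S^j\otimes Q_{n-\sum\nu_id_i},
\]
in which $\nu_i\geq0$ for $i\notin I$. Call $\nu$ \emph{polar} if all $\nu_i<0$. Otherwise let $i(\nu)$ be the least index with $\nu_i\geq0$.

Consider alternating cochains $c=(c_I)_{|I|=m}$ of such sections, for $0\le m\le g$, with the \v{C}ech differential $b'$. Define the \emph{partial fraction operator} by
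\begin{equation}\label{eq_h0}
(h_0c)_{i_2\dots i_m}=\sum_{\nu\text{ not polar}}\big(c_{i(\nu)\,i_2\dots i_m}\big)_\nu\,x^\nu ,
\end{equation}
and by $h_0c=0$ if $m=0$.

\begin{lem}\label{lem_h0}
We have $b'h_0c+h_0b'c=c-c^-$, where $c^-$ is the sum of the polar terms of $c$; it is zero for $m<g$. The residue maps the sums of polar terms bijectively onto $\Gamma(V\times B,\Rcal_{A\times Z}(\Mcal^j\otimes L^n))$, and it kills all other terms.
\end{lem}

\begin{proof}
The complex is a direct sum over $\nu$. A polar $\nu$ occurs only for $m=g$. Any other $\nu$ occurs for $I$ if and only if it occurs for $I\cup\{i(\nu)\}$. On this summand \eqref{eq_h0} is the contraction of a cone with vertex $i(\nu)$. This proves the identity, and shows that the polar terms span a complement to the image of $b'$ in degree $g$. Since $\Mcal^j\otimes L^n$ has no higher cohomology on $V\times B$, the localization sequence identifies the cokernel of $b'$ with the stated group.
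\end{proof}

The natural map $\Rcal_{A\times e}\to\Rcal_{A\times Z}$ is injective on our sheaves, because local cohomology along $A\times(Z\setminus e)$ vanishes in degree $g-1$. By Lemma \ref{lem_h0}, $\delta^\vee$ is the residue of a unique sum of polar terms. As $x_i\delta^\vee=0$ for all $i$, only $\nu=(-1,\dots,-1)$ occurs. So there is a unique
\begin{equation}\label{eq_phi}
\varphi\in Q_{d}\quad\text{with}\quad\left[\frac{\varphi}{x_1\cdots x_g}\right]=\delta^\vee,\qquad d=d_1+\dots+d_g .
\end{equation}
The same argument shows that restriction identifies $Q_d$ with $\Gamma(V\times Z,\Mcal\otimes L^d)$. Suppose that $Z$ is a disjoint union of sections $w_1=e,w_2,\dots,w_\mu$. Then \eqref{eq_phi} says that $\varphi$ vanishes at $w_2,\dots,w_\mu$ and takes the value $\Jac_x(e)=\delta^\vee(dx_1\wedge\dots\wedge dx_g|_e)$ at the origin. For a basis $(\theta_i)$ of $Q_d$, Cramer's rule gives \eqref{eq_det}.

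\subsection{The Kronecker cocycle}
Frames need not exist globally on $S$, and they cover only the complement of $Z$. We therefore choose a finite family of sections
\[
y_i\in\Gamma(B\times S_i,L^{d_i}),\qquad i\in J,\quad d_i\geq1,\quad S_i\subseteq S\text{ affine open},
\]
with the following properties. Each $y_i$ vanishes along $e$, but on no entire fibre. The affine opens $B_i=\{y_i\neq0\}$ cover $U^\vee$. Near each point of $S$, some $g$ of the $y_i$ form a frame.

Such families exist. On one fibre, choose a frame by prime avoidance, and add nonzero sections generating a high twist of the ideal of $e$. In high degree these sections lift to a neighbourhood of the fibre, still vanishing along $e$. By properness the required conditions hold on a smaller neighbourhood, and $S$ is quasi-compact.

Next choose a finite cover of $U$ by charts $V_\alpha$ with frames $F_\alpha\subseteq J$. Let $\varphi_\alpha$ be given by \eqref{eq_phi}, and let $x_\alpha$ be the product of the members of $F_\alpha$. Consider the groups of alternating cochains
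\[
C^{m,r,j}=\prod_{I\subseteq J,\ |I|=m}\ \prod_{\alpha_0<\dots<\alpha_r}\Gamma(V_{\alpha_0\dots\alpha_r}\times B_I,\Mcal^j),
\]
where multiple indices denote intersections and $B_\emptyset=B$. Note that $C^{0,r,j}=0$. Let $b$ and $\check d$ be the \v{C}ech differentials in $I$ and in $\alpha$, and put
\[
\dfr=(-1)^{m-1}\big(\check d+(-1)^r\Delta\big).
\]
Then $b$ and $\dfr$ are anticommuting differentials. With $C^{m,r,j}$ in degree $m-1+r+j$, the complex $(C,b+\dfr)$ computes the cohomology of $\Mcal^\bullet$ on $U\times U^\vee$.

We extend $h_0$ to this larger cover. Fix $j$ and $\alpha_0<\dots<\alpha_r$, and restrict the chart $\alpha_0$ to $V=V_{\alpha_0\dots\alpha_r}$. Write $F=F_{\alpha_0}$ and $I=I'\sqcup I''$ with $I'=I\cap F$, listing $I'$ first. Accordingly $b=b'+b''$. For fixed $I''$ put $y=\prod_{i\in I''}y_i$. For a cochain $c=(c_{I'\sqcup I''})_{I'}$ define
\[
hc=y^{-n}h_0(y^nc),
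\]
where $n\geq1$ is minimal such that $y^nc$ has no pole along $y=0$. Here $h_0$ is taken over the affine open of $V$ on which $y$ is defined.

The section $y$ is nonzero on each fibre, so it is not a zero divisor on $\Mcal^j$. Hence $b'c=0$ implies $b'(y^nc)=0$. Lemma \ref{lem_h0} gives
\begin{equation}\label{eq_h}
b'hc=c\quad\text{if}\quad
\begin{cases}
|I'|<g\text{ and }b'c=0,\text{ or}\\
|I'|=g\text{ and }[y^nc]=0.
\end{cases}
\end{equation}
For $|I'|=0$ this means $c=0$. We will not need $h$ to be additive.

For a cochain $c$ with $|I|=m$, let $c_l$ be its part with $|I''|=l$. Put
\[
Hc=\xi_0+\dots+\xi_{m-1},\qquad\xi_0=h_0c_0,\qquad\xi_l=h(c_l-b''\xi_{l-1}).
\]
Doing this on each component defines $H\colon C^{m,r,j}\to C^{m-1,r,j}$.

\begin{lem}\label{lem_H}\leavevmode
\begin{enumerate}
\item Let $c\in C^{m,r,j}$ with $1\le m\le g$ and $bc=0$. If $m=g$, assume that its components have residue zero along $A\times e$. Then $bHc=c$.
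\item Regard $\varphi_\alpha/x_\alpha$ as a cochain on $V_\alpha$ supported on $I=F_\alpha$. The cochain $\kappa_0\in C^{g,0,0}$ with components
\[
\kappa_{0,\alpha}=\sum_{l=0}^g(-hb'')^l(\varphi_\alpha/x_\alpha)
\]
satisfies $b\kappa_0=0$, and each $\kappa_{0,\alpha}$ has residue $\delta^\vee$ along $A\times e$.
\end{enumerate}
\end{lem}

\begin{proof}
If $c$ is a $b$-cocycle with $m=g$, its residue along $A\times e$ maps to $[c_F]$ under the injection $\Rcal_{A\times e}\to\Rcal_{A\times Z}$.

(a) By this remark and \eqref{eq_h} we have $b'\xi_0=c_0$. Put $\xi_{-1}=0$. Let $1\le l\le m$ and suppose that $b'\xi_{l-1}=c_{l-1}-b''\xi_{l-2}$. Since $b'c_l=-b''c_{l-1}$, we get
\[
b'(c_l-b''\xi_{l-1})=-b''c_{l-1}+b''b'\xi_{l-1}=0 .
\]
Here $|I'|=m-l<g$. So \eqref{eq_h} gives $b'\xi_l=c_l-b''\xi_{l-1}$ for $l<m$, and $c_m=b''\xi_{m-1}$. Summing over $l$ proves (a).

(b) Let $\sigma_l$ be the $l$-th summand. Trivially $b'\sigma_0=0$. The components of $b''\sigma_0$ are $\pm\varphi_\alpha/x_\alpha$, with $I''=\{i\}$ and $n=1$. We have $[y_i\varphi_\alpha/x_\alpha]=y_i\delta^\vee=0$, so \eqref{eq_h} gives $b'\sigma_1=-b''\sigma_0$. As in (a), induction gives $b'\sigma_{l+1}=-b''\sigma_l$ for $l<g$, and $b''\sigma_g=0$. Thus $b\kappa_0=0$. The residue is $\delta^\vee$ by \eqref{eq_phi} and the initial remark.
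\end{proof}

\begin{defin}
The \emph{Kronecker cocycle} is the cochain of total degree $g-1$
\[
\kappa=\sum_{k=0}^{g-1}(-H\dfr)^k\kappa_0 .
\]
\end{defin}

If all charts use the same frame $F$, the components with $I\subseteq F$ involve only $h_0$, and they are given by \eqref{eq_intro}.

\begin{thm}\label{thm_kronecker}
The cochain $\kappa$ is a cocycle and represents $\Kr$. Its lift $\lambda(\kappa)$ represents the unique class in $H^{2g-1}(U\times U^\vee,\DR(\Po^\dagger))$ with residue $\cl(1)$ along $e\times U^\vee$.
\end{thm}

\begin{proof}
Put $\kappa_k=(-H\dfr)^k\kappa_0$. It has $m=g-k$, so $\kappa_g=0$. We claim that
\[
b\kappa_{k+1}=-\dfr\kappa_k\qquad(0\le k\le g-1).
\]
For $k=0$, the cochain $\dfr\kappa_0$ is $b$-closed by Lemma \ref{lem_H}(b). The residues of its components are $\pm(\delta^\vee-\delta^\vee)$ and $\pm\Delta\delta^\vee$, and the latter vanishes by Lemma \ref{lem_reciprocity}. So Lemma \ref{lem_H}(a) applies. For $k\geq1$ we have by induction $b\dfr\kappa_k=-\dfr b\kappa_k=\dfr^2\kappa_{k-1}=0$, and Lemma \ref{lem_H}(a) applies with $m<g$. This proves the claim, and hence $(b+\dfr)\kappa=0$.

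The image of $[\kappa]$ in $H^{g-1}(V_\alpha\times U^\vee,\Mcal)$ is represented by $\kappa_{0,\alpha}$. Therefore $\Res^\vee[\kappa]=\delta^\vee=\Res^\vee(\Kr)$. As \eqref{eq_resdual} is injective, $[\kappa]=\Kr$.

By \eqref{eq_delta}, $\lambda(\Kr)$ has residue $\cl(1)$. The graded pieces of $\Omega_A^m\otimes\Po^\dagger$ for $\Fil$ are tensor products of $\Po$ with pullbacks from $B$. By (F1) they have no cohomology on $A\times U^\vee$, which gives the uniqueness.
\end{proof}

\subsection{The polylogarithm class via the Kronecker cocycle}
Let $D>1$ be invertible on $S$. Then $[D]\colon A^\dagger\to A^\dagger$ is finite \'etale, and its kernel maps isomorphically onto $B[D]$. Write
\[
[D]^{-1}(A_n^\dagger)=A_n^\dagger\sqcup Y_n .
\]
The scheme $Y_n$ is supported over $B[D]\setminus e\subseteq U^\vee$, and its ideal is stable under $\partial$. The map $[D]\colon Y_n\to A_n^\dagger$ is finite \'etale and horizontal. For a section $s$ of $\DR(\Po^\dagger)$ put
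\[
\tau_n^D(s)=\mathrm{Tr}_{Y_n/A_n^\dagger}\Big(\gamma_D\big(([D]\times\id)^*s\big)\big|_{A\times Y_n}\Big)\in\DR(\Ln^\dagger).
\]
The trace of a finite \'etale algebra commutes with derivations, so $\tau_n^D$ commutes with $\nabla$. It is compatible with the transition maps. It sends forms with coefficients in $\Po$ to forms with coefficients in $\Ln$, since $\gamma_D$ and the translations by $D$-torsion points are already defined on $A\times B$.

Choose $J_D\subseteq J$ such that the $S_i$ with $i\in J_D$ cover $S$ and the corresponding $y_i$ have no zero on $B[D]\setminus e$. By prime avoidance this is possible if the family $J$ was taken large enough.

\begin{defin}\label{def_LnD}
Let $L_n^D$ be obtained by applying $\tau_n^D\circ\lambda$ to the components of $\kappa$ with $I\subseteq J_D$. It is a cochain of degree $2g-1$ in the \v{C}ech complex of $\DR(\Ln^\dagger)$ for the two covers $(U_D\times S_i)_{i\in J_D}$ and $([D]^{-1}V_\alpha)_\alpha$ of $U_D$.
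\end{defin}

The entries of $L_n^D$ are algebraic forms of degree at least $g$ with coefficients in $\Ln$. Locally on $S$ we can use a single frame, chosen such that $J_D=\{1\}$ is allowed. Then
\[
L_n^D=\tau_n^D\lambda\left(\Big((-h_0\dfr)^{g-1}\frac{\varphi}{x_1\cdots x_g}\Big)_{I=\{1\}}\right).
\]

\begin{thm}\label{thm_main}
Let $S$ be a separated noetherian scheme over $T$, let $A/S$ be an abelian scheme of relative dimension $g\geq1$, and let $D>1$ be invertible on $S$. Then the polylogarithm of Definition \ref{def_pol} exists and equals $\big(\tau_n^D\lambda(\Kr)\big)_n$. If $A$ is polarized, the $L_n^D$ form a compatible system of cocycles and
\[
\polD=([L_n^D])_{n\geq0}\in\varprojlim_nH^{2g-1}_{\dR}(U_D/T,\Ln^\dagger).
\]
\end{thm}

\begin{proof}
The map $\tau_n^D$ is composed of a pullback and a finite trace, and the preimage of $e\times U^\vee$ in $A\times Y_n$ is $A[D]\times Y_n$. So $\tau_n^D$ commutes with residues. By \eqref{eq_delta}, the residue of $\tau_n^D\lambda(\Kr)$ is $\tau_n^D(\cl(1))$.

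The rigidification trivializes $([D]\times\id)^*\Po$ on $A[D]\times B$. Let $\sigma$ be the resulting trivialization of $(\id\times[D])^*\Po$. Local equations of $e$ pull back to local equations of $A[D]$, so
\[
\tau_n^D(\cl(1))=\cl\big(\mathrm{Tr}_{Y_n/A_n^\dagger}(\sigma)\big).
\]
We may compute this trace \'etale locally on $S$, where $A[D]$ and $B[D]$ are constant. Then $[D]^{-1}(A_n^\dagger)$ is the disjoint union of the translates of $A_n^\dagger$ by the points $t\in B[D]$. On the sheet $t=e$, the section $\sigma$ gives $\one$, by the definition of \eqref{eq_splitting}.

Over $a\in A[D]$, translation by $t$ multiplies the trivialization $\sigma$ of $[D]^*\Po_a$ by a root of unity $\langle a,t\rangle$. This is the definition of the Weil pairing, which is perfect \cite[\S20]{Mu}. Over $a$ the trace is therefore
\[
\sum_{t\neq e}\langle a,t\rangle\cdot\one=\big(D^{2g}1_e(a)-1\big)\cdot\one .
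\]
This is the residue required in Definition \ref{def_pol}, which proves the first assertion.

Restricting to $I\subseteq J_D$ and applying $\tau_n^D\lambda$ is a map of \v{C}ech complexes which induces $\tau_n^D\lambda$ on cohomology. The second assertion thus follows from Theorem \ref{thm_kronecker}.
\end{proof}

\begin{rem}
For $g=1$, the cocycle $\kappa$ is the unique section of $\Mcal$ on $U\times U^\vee$ with a simple pole of residue $1$ along $e\times U^\vee$. So it is independent of all choices, and it is the Kronecker section. In the setting of \cite{Sp}, the distribution relation \cite[Proposition 5.1]{Sp} shows that our $L_n^D$ and Sprang's have the same relative part. Their difference is a compatible system of closed sections $\beta_n$ of $\Omega^1_S\otimes\Ln$. Take the coordinate $v$ in \eqref{eq_coordinates} to vanish along $e$. The coefficient of $v$ in $\nabla_\rel\beta_{n+1}=0$ gives $\beta_n=0$. Thus we recover exactly the forms of \cite{Sp}.
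\end{rem}

\section{The de Rham Eisenstein classes}
We finish with the consequences for integrality. Let $N$ and $D>1$ be invertible on $S$, and let $a\in A[N](S)$ be a section of $U_D$. For $k\le n$, the maps \eqref{eq_splitting} and \eqref{eq_mom} give a horizontal map
\[
\mom^k\colon a^*\Ln^\dagger\cong e^*\Ln^\dagger\longrightarrow\TSym^n(\Ocal_S\oplus\Hcal)\longrightarrow\TSym^k\Hcal .
\]
We define
\[
\Eis_D^k(a)=\mom^k(a^*\polD)\in H^{2g-1}_{\dR}(S/T,\TSym^k\Hcal).
\]
Over a smooth base in characteristic zero these are the usual de Rham Eisenstein classes. Their formation commutes with base change, because $\polD$ is characterized by its residue. Theorem \ref{thm_main} gives:

\begin{cor}
Let $S$ be smooth, separated and of finite type over $T=\Spec\ZZ[1/ND]$. For every $k\geq0$, the Eisenstein class $\Eis^k_D(a)$ of $A_\QQ/S_\QQ$ has a canonical lift to $H^{2g-1}_{\dR}(S/T,\TSym^k\Hcal)$. If $A$ is polarized, the lift is represented by $\mom^k(a^*L_k^D)$, whose entries are forms of degree at least $g$ with coefficients in $\TSym^k\om_B$.
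\end{cor}

This applies to the Siegel modular schemes of level $N\geq3$ and any genus, with $D$ prime to $N$. No prime depending on $g$ or $k$ has to be inverted. On the other hand, the primes dividing $D$ do occur.

\begin{prop}\label{prop_sharp}
Let $\ell$ be a prime dividing $D$, let $N\geq4$ be prime to $D$, and put $R=\ZZ_{(\ell)}[\zeta_N]$. Let $E/S$ be the universal elliptic curve over $R$ with a point $a$ of exact order $N$. For large $n$, the polylogarithm of $E_\QQ$ does not come from $H^1_{\dR}(U_D/R,\Ln^\dagger)$.
\end{prop}

\begin{proof}
Suppose that it does. The map $\mom^k$ requires only that $N$ be invertible, so $\Eis_D^k(a)$ comes from $H^1_{\dR}(S/R,\TSym^k\Hcal)$ for all $k\le n$.

Pull back to the Tate curve over $R((q))$ with $a=\zeta_N$. There $\Hcal$ has a basis $\omega,\eta$, with $\omega$ the canonical differential, such that $\nabla\omega=\eta\,dq/q$ and $\nabla\eta=0$ \cite[A1.3]{Ka}. Taking the coefficient of $\omega^{\otimes k}$ is a horizontal map $\TSym^k\Hcal\to R((q))$. Followed by the residue at $q=0$, it gives a linear form on $H^1_{\dR}(S_\QQ,\TSym^k\Hcal)$ which takes values in $R$ on integral classes.

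By \cite[\S5.4 and \S6]{Sp}, the class $\Eis_D^k(a)$ is represented by $f\,\omega^{\otimes k}\,dq/q$. Here $f$ is $(k+1)!\,(2\pi i)^{-k-2}$ times the coefficient of $w^{k+1}$ in
\[
D^2J(1/N,w,\tau)-DJ(D/N,w/D,\tau),
\]
and $J(z,w,\tau)\,dz$ is \eqref{eq_kronecker}. At $q=0$ the function $J$ becomes $\pi\cot\pi z+\pi\cot\pi w$. For even $k>0$ the value of our linear form is therefore
\[
\pm\,(D^2-D^{-k})\,\frac{B_{k+2}}{k+2},
\]
where $B_{k+2}$ is the Bernoulli number. If $\ell-1$ divides $k+2$, this is not $\ell$-integral, by the theorem of von Staudt and Clausen. For large $n$ there is such a $k\le n$, a contradiction.
\end{proof}

\end{document}
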